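\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\F}{\mathrel{F}}
\newcommand{\leqt}{\leq_T}
\newcommand{\geqt}{\geq_T}
\newcommand{\leqh}{\leq_{hyp}}
\newcommand{\emb}{\preccurlyeq}
\newcommand{\bSi}{\mathbf{\Sigma}}

\title[A short proof of hyperarithmetic-is-recursive]{A short proof of Montalb\'an's hyperarithmetic-is-recursive theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montalb\'an showed, in ZF+$\bSi^1_2$-determinacy, that three properties of an analytic equivalence relation coincide: not having perfectly many classes, satisfying hyperarithmetic-is-recursive on a cone, and having, relative to some oracle, only degree spectra of the form $\{X:\om_1^X\geq\alpha\}$. We give a short proof, whose main step consists of one application of Silver's theorem and one game.

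The proof shows that analytic determinacy suffices. We also prove that the last two properties are equivalent in ZF.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Spector \cite{Spe55}, hyperarithmetic well-orderings have no order types beyond those of the computable ones. The same collapse occurs, up to bi-embeddability, for linear orderings \cite{Mon05} and for $p$-groups \cite{GM08}. Under determinacy it occurs on a cone for the models of any counterexample to Vaught's conjecture \cite{Mon13}. Montalb\'an \cite{Mon15} found that, on a cone, all these results have one cause: the equivalence relation involved is analytic and has few classes. Our purpose is to give a short proof of his theorem.

\begin{definition}
An equivalence relation $E$ on $2^\om$ is \emph{thin} if no perfect set consists of pairwise inequivalent reals. It satisfies \emph{hyperarithmetic-is-recursive above $C$} if, whenever $X\geqt C$ and $Y\leqh X$, there is $W\leqt X$ with $W\E Y$. We say \emph{on a cone} to mean above some $C$.
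\end{definition}

Here $Y\leqh X$ means that $Y$ is $\Delta^1_1(X)$. We write $\om_1^X$ for the least ordinal with no $X$-computable copy.

\begin{definition}
The \emph{degree spectrum} of the class $[Y]_E$ relative to $C$ is
\[
\Sp^C([Y]_E)=\{X\in2^\om:\exists W\leqt X\oplus C\ (W\E Y)\}.
\]
We omit $C$ when it is computable.
\end{definition}

\begin{theorem}[Montalb\'an \cite{Mon15}]\label{thm:main}
\textup{(ZF+$\bSi^1_2$-Det)}
For an analytic equivalence relation $E$ on $2^\om$, these conditions are equivalent:
\begin{itemize}
\item[(H1)] $E$ is thin.
\item[(H2)] Hyperarithmetic-is-recursive holds for $E$ on a cone.
\item[(H3)] There is $C$ such that for each $Y$ there is $\alpha<\om_1$ with
\[
\Sp^C([Y]_E)=\{X\in 2^\om:\om_1^{X\oplus C}\geq\alpha\}.
\]
\end{itemize}
\end{theorem}

As in \cite{Mon15}, the main task is to obtain from (H1) an oracle $C$ such that
\begin{equation}\tag{$*$}
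X\geqt C\ \text{ and }\ \om_1^{X\oplus Y}=\om_1^X\quad\Longrightarrow\quad X\in\Sp([Y]_E).
\end{equation}
The only earlier proof of this that we know is the original one. It starts with an effective version of a theorem of Burgess \cite{Bur79}, which writes $E$ as the intersection of $\om_1$ uniformly Borel equivalence relations. Representatives for all of these are coded into an admissible set $L_\alpha[A]$, and Barwise compactness is used to build an ill-founded model with standard ordinal exactly $\alpha$. An overspill argument then gives cofinally many $X$ satisfying $(*)$, and Turing determinacy gives a cone.

Lemmas \ref{le:list} and \ref{le:game} below replace all of this. We let one player of a game name an ordinal and the other answer with a countable list of reals. To defeat a strategy of the first player we need just one coarsening of $E$, with no effectiveness or uniformity. So the second player has a winning strategy, and this strategy computes the reals required in $(*)$.

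Several ideas are borrowed. The game is of the kind Solovay used to analyze subsets of $\om_1$ (see \cite[Section 28]{Kan03}). Its closest precedent in this subject is \cite[Section 2]{Mon13}, where a lemma of Martin on ordinal-valued functions is applied to equivalence relations that come with a rank function. Coarsening $E$ in order to apply Silver's theorem goes back to Burgess \cite{Bur78,Bur79}, and we do it by the usual proof of invariant separation (see \cite[Section 14]{Kec95}). The passage from $(*)$ to (H3) follows \cite{Mon15}, and we include a proof of the lemma quoted there. For (H2)$\Rightarrow$(H1) we use a diagonal argument in place of forcing; Gregoriades \cite{Gre16} has already given a short proof of this implication by Baire category.

Montalb\'an left open whether (H1)$\Rightarrow$(H3) requires $\bSi^1_2$-determinacy \cite[Section 3]{Mon15}. Our proof shows that $\bSi^1_1$-determinacy is enough (Remark \ref{rmk:det}). In Section \ref{se:zf}, which is not needed for Theorem \ref{thm:main}, we show that the step from (H2) to (H3) needs neither determinacy nor a change of oracle.

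\begin{theorem}\label{thm:zf}
\textup{(ZF)}
A $\Sigma^1_1(C)$ equivalence relation satisfies hyperarithmetic-is-recursive above $C$ if and only if it satisfies \textup{(H3)} with the oracle $C$.
\end{theorem}

\section{The proof of Montalb\'an's theorem}

We use the following classical results. For the first two, see \cite{Mos09} or \cite{Sac90}.
\begin{itemize}
\item \emph{Separation.} Disjoint $\Sigma^1_1(X)$ sets, of numbers or of reals, are separated by a $\Delta^1_1(X)$ set. In particular, disjoint analytic sets are separated by a Borel set.
\item \emph{Boundedness.} The order types in a $\Sigma^1_1(X)$ set of well-orderings have an upper bound below $\om_1^X$. In particular, $Y\leqh X$ implies $\om_1^Y\leq\om_1^X$.
\item \emph{Silver's theorem} \cite{Sil80}. A thin coanalytic equivalence relation has countably many classes.
\item \emph{Harrison orderings} \cite{Har68}. Every $X$ computes a linear ordering of type $\om_1^X\cdot(1+\mathbb Q)$.
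\item \emph{Generic preservation} (\cite{Tho67}; see \cite[Section IV.3]{Sac90}). For every $X$, the set of $g\in\om^\om$ with $\om_1^{X\oplus g}=\om_1^X$ is comeager.
\end{itemize}
The apparent uses of choice below are removed in Remark \ref{rmk:choice}.

Fix an analytic equivalence relation $E$ and a real $P$ such that $E$ is $\Sigma^1_1(P)$. The Kleene--Brouwer normal form gives linear orderings $R_{W,Y}$, uniformly computable from $P\oplus W\oplus Y$, such that
\[
W\E Y\iff R_{W,Y}\text{ is not a well-ordering}.
\]
We write $R\emb R'$ for the $\Sigma^1_1$ relation ``$R$ embeds into $R'$.''

\begin{lemma}\label{le:list}
Suppose that $E$ is thin and that $A\subseteq2^\om\times2^\om$ is analytic and disjoint from $E$. Then there are reals $W_0,W_1,\dots$ such that $\forall Y\,\exists n\ (W_n,Y)\notin A$.
\end{lemma}

\begin{proof}
For $B\subseteq 2^\om\times2^\om$, let
\[
B^+=\{(W,Y):\exists Y'\ (Y'\E Y\text{ and }(W,Y')\in B)\}\supseteq B.
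\]
If $B$ is analytic and disjoint from $E$, then so is $B^+$. Starting with $B_0=A$, we can therefore use separation to choose Borel sets $B_{k+1}\supseteq B_k^+$ disjoint from $E$. Their union $B$ is Borel, contains $A$, is disjoint from $E$, and satisfies $B^+=B$. Define
\[
Y\F Y'\iff\forall W\ \big((W,Y)\in B\leftrightarrow(W,Y')\in B\big).
\]
This is a coanalytic equivalence relation. It contains $E$ because $B^+=B$, so it is thin. By Silver's theorem, some sequence $W_0,W_1,\dots$ meets every $F$-class. If $W_n\F Y$, then $(W_n,Y)\notin B$, since $(W_n,W_n)\notin B$.
\end{proof}

\begin{lemma}\label{le:game}
\textup{(ZF+$\bSi^1_2$-Det)} If $E$ is thin, then some $C$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Two players alternately play bits. Player I builds a real $R$, and player II builds a real $\bigoplus_nW_n$. Player I wins if and only if
\[
R\text{ codes a well-ordering}\quad\text{and}\quad\exists Y\,\forall n\ (R_{W_n,Y}\emb R).
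\]
The first condition is coanalytic and the second is analytic, so the game is determined.

Suppose that I has a winning strategy. The set $S$ of all reals $R$ that it produces is analytic and consists of well-orderings. Hence
\[
A=\{(W,Y):\exists R\in S\ (R_{W,Y}\emb R)\}
\]
is analytic and disjoint from $E$. But then II defeats the strategy by playing the sequence given by Lemma \ref{le:list}.

So II has a winning strategy $\tau$. Let $C=P\oplus\tau$, and suppose that $X$ and $Y$ violate $(*)$. Then $\{R_{W,Y}:W\leqt X\}$ is a $\Sigma^1_1(X\oplus Y)$ set of well-orderings. Since $\om_1^{X\oplus Y}=\om_1^X$, boundedness gives an $X$-computable well-ordering $R$ such that
\begin{equation}\label{eq:bound}
\forall W\leqt X\ (R_{W,Y}\emb R).
\end{equation}
Let I play this $R$ against $\tau$. Each $W_n$ in the response is computable from $R\oplus\tau\leqt X$. By \eqref{eq:bound}, $Y$ witnesses that I wins, a contradiction.
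\end{proof}

The next lemma does not involve $E$. For $\om_1^Y=\om_1^X$ it is due to Harrington \cite{Har78}, and the proof is that of \cite[Lemma 3.6]{Mon13}. Allowing an inequality lets us skip a step of \cite{Mon15}, namely the choice of $Z\geqt Y$ with $\om_1^Z=\om_1^X$, which is possible only when $\om_1^X$ is admissible relative to $Y$.

\begin{lemma}\label{le:bridge}
If $X,Y\geqt C$ and $\om_1^Y\leq\om_1^X$, then there is $G\geqt C$ with
\[
\om_1^{G\oplus Y}=\om_1^G\quad\text{and}\quad\om_1^{X\oplus G}=\om_1^X.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\om_1^Y$. There are orderings $H\leqt Y$ and $H'\leqt X$ of $\om$, both of type $\alpha\cdot(1+\mathbb Q)$. Indeed, we can take Harrison orderings, except that when $\alpha<\om_1^X$ we build $H'$ from an $X$-computable copy of $\alpha$. Let $f\colon H\to H'$ be an isomorphism. The map $g\mapsto f\circ g$ is a homeomorphism of $\om^\om$, so comeager many $g\in\om^\om$ are surjective and satisfy
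\[
\om_1^{Y\oplus g}=\alpha\quad\text{and}\quad\om_1^{X\oplus(f\circ g)}=\om_1^X.
\]
Fix such a $g$, and let $G$ be the join of $C$ with
\[
\{(m,n):g(m)\leq_Hg(n)\}=\{(m,n):f(g(m))\leq_{H'}f(g(n))\}.
\]
The quotient of this preorder is a $G$-computable copy of $H$, so $\alpha\leq\om_1^G$. The left side shows that $G\leqt Y\oplus g$, so $\om_1^{G\oplus Y}\leq\alpha\leq\om_1^G$. The right side shows that $G\leqt X\oplus(f\circ g)$, so $\om_1^{X\oplus G}\leq\om_1^X$. The reverse inequalities are trivial.
\end{proof}

Three implications now give Theorem \ref{thm:main}.

\begin{proof}[Proof of \textup{(H1)$\Rightarrow$(H3)} in \textup{ZF+$\bSi^1_2$-Det}]
By Lemma \ref{le:game}, take $C$ satisfying $(*)$. Given an $E$-class, choose $Y$ in it so that $\alpha=\om_1^{Y\oplus C}$ is least. If $X\oplus C$ computes some $W\in[Y]_E$, then $\om_1^{X\oplus C}\geq\om_1^{W\oplus C}\geq\alpha$.

Conversely, suppose that $\om_1^{X\oplus C}\geq\alpha$. Apply Lemma \ref{le:bridge} to $X\oplus C$ and $Y\oplus C$ to get $G\geqt C$. Since $\om_1^{G\oplus Y}=\om_1^G$, $(*)$ gives $Y'\leqt G$ with $Y'\E Y$. Now $\om_1^{X\oplus C\oplus Y'}\leq\om_1^{X\oplus C\oplus G}=\om_1^{X\oplus C}$, so $(*)$ gives $W\leqt X\oplus C$ with $W\E Y'$. Thus $X\in\Sp^C([Y]_E)$.
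\end{proof}

\begin{proof}[Proof of \textup{(H3)$\Rightarrow$(H2)} in \textup{ZF}]
Let $C$ witness (H3), let $X\geqt C$ and $Y\leqh X$, and let $\alpha$ be the ordinal that (H3) gives for $Y$. As $Y\in\Sp^C([Y]_E)$, we have $\alpha\leq\om_1^{Y\oplus C}\leq\om_1^X$. Hence $X$ computes a member of $[Y]_E$.
\end{proof}

\begin{proof}[Proof of \textup{(H2)$\Rightarrow$(H1)} in \textup{ZF}]
If $E$ is not thin, some continuous $p\colon2^\om\to2^\om$ sends distinct reals to inequivalent ones. Let $X$ be any real computing $P$ and a code for $p$. For $i=0,1$, let
\[
U_i=\{e\in\om:\Phi_e^X\in2^\om\text{ and }\exists Z\ (p(Z)\E\Phi^X_e\text{ and }Z(e)=i)\},
\]
where $\Phi_e$ is the $e$th Turing functional. These sets are $\Sigma^1_1(X)$. They are disjoint, because at most one $Z$ has $p(Z)\E\Phi_e^X$. By separation there is $Z\leqh X$ with $Z(e)=1-i$ whenever $e\in U_i$. Then $p(Z)\leqh X$. If $p(Z)\E\Phi_e^X$, then $e\in U_{Z(e)}$, so $Z(e)=1-Z(e)$. Thus $p(Z)$ is equivalent to no $X$-computable real. Every cone contains such an $X$, so (H2) fails.
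\end{proof}

\begin{remark}\label{rmk:choice}
The proof needs no choice. Once their real parameters $a$ are fixed, Lemmas \ref{le:list} and \ref{le:bridge}, separation and boundedness each have a $\Pi^1_2(a)$ hypothesis and a $\Sigma^1_2(a)$ conclusion. (Being a thin equivalence relation is a $\Pi^1_2$ property of an analytic code, and $\om_1^Y\leq\om_1^X$ is $\Sigma^1_1$.) So they can be proved in $L[a]$, where choice holds, and transferred to $V$ by Shoenfield absoluteness. The other arguments make only finitely many choices.
\end{remark}

\begin{remark}\label{rmk:det}
Determinacy was used for a single game, whose payoff is a difference of two analytic sets. By Harrington \cite{Har78}, $\bSi^1_1$-determinacy implies that every real has a sharp. By a theorem of Martin (see \cite[Section 31]{Kan03}), this implies that all differences of two analytic sets are determined. Hence Theorem \ref{thm:main} holds in ZF+$\bSi^1_1$-Det.
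\end{remark}

\section{An equivalence without determinacy}\label{se:zf}

For Theorem \ref{thm:zf} we need two more results, in relativized form. By Thomason \cite{Tho67} and Hinman \cite{Hin69}, every nonmeager $\Pi^1_1(X)$ set of reals has a member hyperarithmetic in $X$. By Martin \cite{Mar76}, if $D$ is an uncountable $\Delta^1_1(X)$ set of reals, then for every $Y$ there is $Z\in D$ with $Y\leqh X\oplus Z$. Both hold in ZF, by absoluteness as in Remark \ref{rmk:choice}.

\begin{proof}[Proof of Theorem \ref{thm:zf}]
The deductions of (H2) from (H3) and of (H3) from $(*)$ used no determinacy and kept the same oracle. So it suffices to assume hyperarithmetic-is-recursive above $C$ and prove $(*)$. We take $P=C$.

Suppose that $X$ and $Y$ violate $(*)$. As in \eqref{eq:bound}, boundedness gives an $X$-computable well-ordering $R$ such that $Y$ belongs to the $\Sigma^1_1(X)$ set
\[
N=\{Y':\forall W\leqt X\ (R_{W,Y'}\emb R)\}.
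\]
No member of $N$ is equivalent to an $X$-computable real. Therefore the $\Sigma^1_1(X)$ sets
\begin{align*}
Q_0&=\{Z:\forall W'\leqt X\oplus Z\ \ \exists W\leqt X\ (W'\E W)\},\\
Q_1&=\{Z:\exists W'\leqt X\oplus Z\ \ \exists Y'\in N\ (W'\E Y')\}
\end{align*}
are disjoint. Let $D$ be a $\Delta^1_1(X)$ set containing $Q_0$ and disjoint from $Q_1$.

By the hypothesis applied to $X$, every $Z\leqh X$ lies in $Q_0$. So the complement of $D$ is meager, and $D$ is uncountable. Choose $Z\in D$ with $Y\leqh X\oplus Z$. By the hypothesis applied to $X\oplus Z$, this real computes a member of $[Y]_E$. Since $Y\in N$, we get $Z\in Q_1$, a contradiction.
\end{proof}

\end{document}
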